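\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\CP}{Cap}
\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Extension by zero on arbitrary open sets]{Extension by zero in Triebel--Lizorkin spaces on arbitrary open sets}
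\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the open sets $\Omega\subset\R^n$ for which extension by zero is bounded on the closure of the test functions in $F^s_{pq}(\Omega)$, for all $s>0$, $1<p<\infty$ and $1\le q\le\infty$. If $s>1/p$ and $s-1/p$ is not an integer, every open set has this property. For $s=k+1/p$ the only obstruction is that $\Omega$ comes arbitrarily close to a half-space in some balls. For $s<1/p$ there is a capacitary criterion. As applications, we describe the characteristic functions that are pointwise multipliers, and we answer two questions of Hewett and Moiola.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the inequality
\begin{equation}\label{Z}
\|f\|_{F^s_{pq}(\R^n)}\le C\,\|f\|_{F^s_{pq}(\Omega)}\,,\qquad f\in C_0^\infty(\Omega)\,,
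\end{equation}
where $\Omega\subset\R^n$ is an arbitrary open set and $F^s_{pq}(\Omega)$ is the space of restrictions to $\Omega$. Zero boundary values can be imposed by closing $C_0^\infty(\Omega)$ either in $F^s_{pq}(\Omega)$ or in $F^s_{pq}(\R^n)$. Inequality \eqref{Z} says that the two resulting spaces are the same, the identification being extension by zero.

On a bounded smooth domain, \eqref{Z} holds unless $s-1/p\in\N_0$. This goes back to Lions and Magenes \cite{LM}; see \cite[\S5]{T3} for Triebel--Lizorkin spaces. For irregular sets, the usual route is the Hardy inequality
\begin{equation}\label{hardy_classical}
\int_\Omega\frac{|f(x)|^p}{\dist(x,\partial\Omega)^{sp}}\,dx\lesssim\|f\|^p_{F^s_{pq}(\Omega)}\,.
\end{equation}
In this way Ihnatsyeva and V\"ah\"akangas \cite{IV1} proved that extension by zero is bounded for $s>(n-d)/p$, provided that $\overline\Omega$ is an Ahlfors $n$-regular set and $\partial\Omega$ is $d$-regular with $n-1<d<n$. Boundaries of small Aikawa dimension are treated in \cite{IV2}, and fat complements, for $q=p$ and $s<1$, in \cite{ILTV}. However, \eqref{hardy_classical} is not necessary for \eqref{Z}, and it fails on many open sets. In the setting of the spaces $H^s=F^s_{22}$, Hewett and Moiola \cite{HM} asked which open sets share the classical property of Lipschitz domains, and for which $s$ a given open set has it.

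Our main result, Theorem \ref{main}, characterizes \eqref{Z} for all open sets and all $s>0$, $1<p<\infty$, $1\le q\le\infty$. The answer never depends on $q$, and it has three parts.
\begin{itemize}
\item[(i)] If $s>1/p$ and $s-1/p\notin\N$, then \eqref{Z} holds on \emph{every} open set, with a constant that does not depend on the set.
\item[(ii)] If $s-1/p\in\N_0$, then \eqref{Z} holds if and only if $\Omega$ has no flat pieces. Having flat pieces means that, in suitable balls, $\Omega$ differs from a half-space by arbitrarily little in the sense of capacity (Definition \ref{flat}).
\item[(iii)] If $s<1/p$, then \eqref{Z} is equivalent to a testing condition of Maz'ya type.
\end{itemize}
Thus for $s\ge1/p$ roughness of the boundary is never an obstacle, and the half-space is essentially the only counterexample. The criterion in (iii) is less geometric than the one in (ii). Some condition is needed in that range, since there is an open set for which \eqref{Z} fails whenever $s\le1/p$.

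The first step is to find the Hardy inequality that is equivalent to \eqref{Z}. For a measurable set $E$, let $\delta_E(x)$ be the smallest scale at which a fixed proportion of the ball centered at $x\in E$ lies outside $E$. Proposition \ref{equiv} shows that
\[
\|f\chi_\Omega\|_{F^s_{pq}(\R^n)}\simeq\|f\|_{F^s_{pq}(\Omega)}+\bigg(\int_\Omega\frac{|f(x)|^p}{\delta_\Omega(x)^{sp}}\,dx\bigg)^{1/p}
\]
for every open set. An upper bound of this form, with $\dist(x,\partial\Omega)$ and for porous boundaries, is proved in \cite[\S4]{IV1}. As a consequence we obtain a necessary and sufficient condition, independent of $q$, for $\chi_E$ to be a pointwise multiplier (Corollary \ref{mult}). For earlier results on such multipliers see \cite{St,FJ,Si,T03,IV2}, and for capacitary descriptions of general multipliers see \cite{MS}. The questions of Hewett and Moiola, which involve negative $s$ as well, are answered in \S\ref{sec_HM}.

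Part (i) is proved by restricting functions to lines, a method that goes back to Strichartz \cite{St}. For $q=p$ and $1/p<s<1$ it can also be deduced from the Hardy inequality of Loss and Sloane \cite{LS}, and a similar argument underlies the boundedness of $f\mapsto|f|$ in \cite{BM}. Part (ii) is the main difficulty, because the one-dimensional inequality is false at these exponents. We prove by a blow-up argument that the boundary of a set without flat pieces satisfies a uniform capacity estimate. This is a capacitary analogue of the principle that non-flatness increases dimension \cite{BJ,Da}. The Hardy inequality then follows by a dyadic version of Wannebo's absorption argument \cite{W}. Part (iii) rests on Maz'ya's truncation method; compare \cite{DV}.

The paper is organized as follows. Section \ref{sec_prel} collects what we need about function spaces and capacities, and introduces $\delta_E$ and flat pieces. Section \ref{sec_hardy} contains the Hardy inequalities, first on the line and then on sets without flat pieces. In Section \ref{sec_ext} we prove the main theorem and give the applications.

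\section{Preliminaries}\label{sec_prel}

\subsection{Notation}
Throughout, $n\ge1$, $1<p<\infty$, $1\le q\le\infty$ and $s>0$. Functions are real valued, which is no loss of generality. Balls are open and Euclidean, cubes have sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. Concentric dilates are written $tB$ and $tQ$. We denote by $M$ the non-centered maximal operator and by $\omega_\tau$ a standard mollifier supported in $B(0,\tau)$.

Let $\D_j$ be the family of half-open dyadic cubes of side length $2^{-j}$, and let $\D=\bigcup_{j\ge0}\D_j$. For $R\in\D$ we fix a smooth function $\psi_R$ with $\chi_R\le\psi_R\le\chi_{3R}$ and $|\partial^\alpha\psi_R|\lesssim\ell(R)^{-|\alpha|}$. Unless stated otherwise, the constants implied by $\lesssim$ and $\simeq$ depend only on $n$, $s$, $p$ and $q$.

Let $\mathcal P$ be the space of polynomials of degree at most $[s]$. If $B$ is a ball or a cube and $A\subset B$ has measure at least $c|B|$, then the Remez inequality gives
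\begin{equation}\label{remez}
\sup_{5B}|P|\le C(c,n,s)\fint_A|P|\,,\qquad P\in\mathcal P\,.
\end{equation}

\subsection{Function spaces in $\R^n$}
For a ball or a cube $B$, put $\E(g,B)=\inf_{P\in\mathcal P}\fint_B|g-P|$. The space $F=F^s_{pq}(\R^n)$ consists of those $g\in L^p(\R^n)$ for which
\begin{equation}\label{norm}
\|g\|_F=\|g\|_p+\bigg\|\bigg(\sum_{j\ge0}\big(2^{js}\E(g,B(\cdot,2^{-j}))\big)^q\bigg)^{1/q}\bigg\|_p
\end{equation}
is finite, with the usual modification for $q=\infty$; see \cite[\S3.5]{T2}. The norm of $f$ in $F^s_{pq}(\Omega)$ is the infimum of $\|g\|_F$ over all $g\in F$ with $g=f$ in $\Omega$. We use three standard facts.
\begin{itemize}
\item[(F1)] (Fubini property, \cite[Theorem 4.4]{T3}.) The quantity $\|g\|_F^p$ is comparable to the sum, over the coordinate directions, of the integral of $\|g|_L\|^p_{F^s_{pq}(\R)}$ over all lines $L$ in that direction.
\item[(F2)] (Homogeneity, \cite[\S5.16]{T3}.) If $\supp g\subset B(0,1)$ and $T$ is a similarity with ratio $r\le1$, then $\|g\circ T^{-1}\|_F\simeq r^{n/p-s}\|g\|_F$.
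\item[(F3)] (Atoms, \cite{FJ}.) If $\supp u_R\subset \overline{3R}$ and $|\partial^\alpha u_R|\le a_R\,\ell(R)^{-|\alpha|}$ for $|\alpha|\le[s]+1$ and $R\in\D$, then
$\|\sum_Ru_R\|_{F^s_{p1}}\lesssim\|\sum_Ra_R\,\ell(R)^{-s}\chi_R\|_p$.
\end{itemize}

The sharp maximal function $g^\sharp(x)=\sup_{Q\ni x}\ell(Q)^{-s}\E(g,Q)$ satisfies
\[
\|g\|_p+\|g^\sharp\|_p\simeq\|g\|_{F^s_{p\infty}}\lesssim\|g\|_F\,.
\]
Let $P_Qg\in\mathcal P$ be given by the orthogonal projection of $L^2(Q)$ onto $\mathcal P$, extended to $L^1(Q)$. It has the following properties \cite{DS}; the last one is a consequence of the first and \eqref{remez}.
\begin{itemize}
\item[(P1)] $\sup_Q|P_Qg|\lesssim\fint_Q|g|$ and $\fint_Q|g-P_Qg|\lesssim\ell(Q)^s\inf_Qg^\sharp$.
\item[(P2)] If $Q'\subset Q$ and $\ell(Q')=\ell(Q)/2$, then $\sup_Q|P_Qg-P_{Q'}g|\lesssim\ell(Q)^s\inf_Qg^\sharp$.
\item[(P3)] If $x\in Q$ is a Lebesgue point of $g$, then $P_{Q'}g(x)\to g(x)$ as $Q'\ni x$ shrinks to $x$, and $|g(x)-P_Qg(x)|\lesssim\ell(Q)^sg^\sharp(x)$.
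\item[(P4)] If $g$ vanishes on a subset of $Q$ of measure at least $c|Q|$, then $\fint_Q|g|\le C(c,n,s)\,\ell(Q)^s\inf_Qg^\sharp$.
\end{itemize}

\subsection{Capacities and cut-off functions}
For $r>0$, $\phi\ge0$ and $A\subset\R^n$ we define
\begin{gather*}
\I_r\phi(x)=\int_0^r\tau^s\fint_{B(x,\tau)}\phi\ \frac{d\tau}{\tau}\,,\\
\cp_r(A)=\inf\big\{r^{sp-n}\|\phi\|_p^p:\phi\ge0,\ \I_r\phi\ge1\text{ on }A\big\}\,.
\end{gather*}
This capacity is monotone and countably subadditive, and $\cp_{tr}(TA)=\cp_r(A)$ if $T$ is a similarity with ratio $t$. Directly from the definition,
\begin{equation}\label{cap_basic}
|A|\lesssim r^n\cp_r(A)\,,\qquad\cp_r(B(x,15\rho))\lesssim(\rho/r)^{n-sp}\quad\text{if }\rho\le r\,.
\end{equation}
The kernel $k_r$ of $\I_r$ and the Bessel kernel $G_s$ satisfy $k_r\le C_rG_s$ and $G_s\le C_r(k_r+k_r*e^{-|\cdot|/2})$. Hence $\cp_1$ is comparable to the Bessel capacity $C_{s,p}$ of \cite{AH}, and $\cp_r$ is comparable to $\cp_{r'}$ with constants depending on $r/r'$.

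Given $0\le\phi\in L^p(\R^n)$ and $R\in\D$, put
\[
b_R=\max\Big\{\fint_{3R'}\phi:R\subset R'\in\D\Big\}\,,\qquad\beta_R=b_R-b_{\widehat R}\ge0\,,
\]
where $\widehat R$ is the dyadic parent of $R$, and $b_{\widehat R}=0$ if $\ell(R)=1$. If $x\in R_j\in\D_j$ for all $j$, then $b_{R_j}=\beta_{R_0}+\dots+\beta_{R_j}$. Summing geometric series, we get
\begin{gather}
\sum_{R\in\D}\beta_R\chi_R\lesssim M\phi\,,\qquad\I_1\phi\lesssim\sum_{R\in\D}\ell(R)^s\beta_R\chi_R\,,\label{sparse}\\
\sum_{j=i}^J2^{-js}b_{R_j}\lesssim2^{-is}b_{R_i}+\sum_{j=i}^J2^{-js}\beta_{R_j}\,.\label{sparse2}
\end{gather}

The next lemma is of a known type. Its proof follows Netrusov's method, see \cite[Chapter 10]{AH}.

\begin{lemma}\label{cutoff}
If $\cp_1(A)<\kappa$, then there is $w\in F^s_{p1}(\R^n)$ such that $w=1$ in a neighbourhood of $A$ and $\|w\|^p_{F^s_{p1}}\lesssim\kappa$. If $A$ is compact, we can take $w\in C_0^\infty(\R^n)$.
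\end{lemma}

\begin{proof}
Choose $\phi$ with $\I_1\phi\ge1$ on $A$ and $\|\phi\|_p^p<\kappa$. By \eqref{sparse}, the numbers $a_R=\min\{1,C\ell(R)^s\beta_R\}$ satisfy $\sum_Ra_R\chi_R\ge1$ on $A$ if $C$ is large. Put $v_j=\sum_{R\in\D_j}a_R\psi_R$, $V_j=v_0+\dots+v_j$ and $V_{-1}=0$. Since $a_R\le1$, we have $|\partial^\alpha V_j|\lesssim2^{j|\alpha|}$ for $|\alpha|\ge1$. Let $T$ be smooth, with $T(0)=0$ and $T=1$ on $[1/2,\infty)$. Then
\[
T(V_j)-T(V_{j-1})=\sum_{R\in\D_j}a_R\psi_R\int_0^1T'(V_{j-1}+\tau v_j)\,d\tau\,.
\]
By (F3) and \eqref{sparse}, the function $w=\lim_jT(V_j)$ has norm $\lesssim\|M\phi\|_p$. It equals $1$ on the open set where $\sum_Ra_R\psi_R>1/2$. If $A$ is compact, we may replace all but finitely many $a_R$ by zero.
\end{proof}

The following lemma is needed only for $s<1/p$. The construction resembles the approximation procedure of Bourgain and Brezis \cite{BB}.

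\begin{lemma}\label{approx}
Let $0<s<1$, and let $g\in F^s_{p\infty}(\R^n)$ satisfy $0\le g\le1$. Then there is $w\in F^s_{p1}(\R^n)$ with $|w-g|\le1/4$ almost everywhere and $\|w\|_{F^s_{p1}}\lesssim\|g\|_{F^s_{p\infty}}$.
\end{lemma}

\begin{proof}
Let $g_j=g*\omega_{2^{-j}}$ for $j\ge0$, and let $g_{-1}=0$. We form $b_R$ and $\beta_R$ with $\phi=g+g^\sharp$, so that $d_j=|g_j-g_{j-1}|\lesssim2^{-js}b_R$ on $R\in\D_j$. Fix a small $\eta>0$. Put $a_R=1$ if $\ell(R)^sb_R>\eta$, and $a_R=\ell(R)^s\beta_R/\eta\le1$ otherwise. By \eqref{sparse} and a geometric series, $\sum_Ra_R\ell(R)^{-s}\chi_R\lesssim M\phi/\eta$. Define $w_{-1}=0$ and
\[
v_j=1-\prod_{R\in\D_j}(1-a_R\psi_R)\,,\qquad w_j=(1-v_j)w_{j-1}+v_jg_j\,.
\]
By induction, $0\le w_j\le1$ and $|\nabla w_j|\lesssim2^j$. Expanding the product telescopically, we see that (F3) applies to $w_j-w_{j-1}=v_j(g_j-w_{j-1})$ with coefficients $Ca_R$. Thus $w_j$ converges in $L^p$ to a function $w$ with $\|w\|_{F^s_{p1}}\lesssim\|\phi\|_p/\eta$.

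Fix $J$ and $x$, and let $x\in R_j\in\D_j$. We evaluate all functions at $x$. Put $\pi_i=\prod_{j=i}^J(1-v_j)$ and $\pi_{-1}=0$. The recursion gives $|g_J-w_J|\le\sum_{j\le J}d_j\pi_j$. If $\pi_i>0$, then $a_{R_j}\le v_j<1$ for $i\le j\le J$, and \eqref{sparse2} yields $\sum_{j=i}^Jd_j\lesssim\eta(1+\sum_{j=i}^Jv_j)$. Hence
\[
\sum_{j\le J}d_j\pi_j=\sum_{i\le J}(\pi_i-\pi_{i-1})\sum_{j=i}^Jd_j\lesssim\eta\Big(1+\sum_{j\le J}v_j\pi_j\Big)\le2\eta\,,
\]
because $v_j\pi_j\le\pi_{j+1}-\pi_j$. Let $J\to\infty$ and choose $\eta$ small.
\end{proof}

\subsection{The essential distance and flat pieces}
Let $E\subset\R^n$ be measurable, and put $\lambda=2^{-n-1}$. For $x\in\R^n$, let $E_x$ be the one of the sets $E$ and $\R^n\setminus E$ that contains $x$. The \emph{essential distance} is
\[
\delta_E(x)=\inf\big\{r>0:|B(x,r)\setminus E_x|\ge\lambda|B(x,r)|\big\}\in[0,\infty]\,.
\]
It is defined at every point, it is positive almost everywhere, and it is at least $\dist(x,\partial E)$.

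A ball $B$ is \emph{balanced} if $\lambda|B|\le|B\cap E|\le(1-\lambda)|B|$. If $0<\delta_E(x)<\infty$, then by continuity $B(x,\delta_E(x))$ is balanced, with exactly the proportion $\lambda$ outside $E_x$. For any ball $B$ of radius $r$, let $N(B)$ be the one of $B\cap E$ and $B\setminus E$ that has the smaller measure, with either choice in case of equality. By the choice of $\lambda$,
\begin{equation}\label{minority}
\delta_E\le2r\quad\text{on }N(B)\,.
\end{equation}
For an open set $\Omega$ we write $\delta=\delta_\Omega$ and $Z_t=\{x\in\R^n:\delta(x)\le t\}$, $t\ge0$. Note that $Z_0\subset\partial\Omega$.

\begin{definition}\label{flat}
An open set $\Omega$ \emph{has $(s,p)$-flat pieces} if, for every $0<\eps<1$, there are a ball $B(x,r)$ with $r\le1$ and an open half-space $H$ with $x\in\partial H$ such that
\[
\cp_r\big(\{y\in B(x,r)\cap(\Omega\mathbin{\triangle}H):\dist(y,\partial H)\ge\eps r\}\big)<\eps\,.
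\]
\end{definition}

If $sp>n$, then points have positive capacity. In that case the definition asks that $\Omega$ and $H$ coincide in $B(x,r)$ outside the slab $\{\dist(\cdot,\partial H)<\eps r\}$.

\section{Hardy inequalities}\label{sec_hardy}

We begin with the one-dimensional case, where no geometric assumption is needed. The rest of the section is devoted to Theorem \ref{hardy_main}, which covers the exponents left out on the line.

\subsection{The case of the real line}
If $k\in\N_0$ and $s>k+1/p$, then $F^s_{p\infty}(\R)\subset C^k(\R)$, and we always use the $C^k$ representative.

\begin{lemma}\label{line}
Let $k+1/p<s<k+1+1/p$ with $k\in\N_0$, and let $U\subset\R$ be open. If $g\in F^s_{p\infty}(\R)$ and $g=g'=\dots=g^{(k)}=0$ on $\partial U$, then
\[
\int_U\frac{|g(x)|^p}{\dist(x,\partial U)^{sp}}\,dx\lesssim\int_U|g|^p+(g^\sharp)^p\,dx\,.
\]
\end{lemma}

\begin{proof}
We may assume that $U=(a,b)$. Denote the right-hand side by $J$. By symmetry, it suffices to bound $\int_a^{a+L}|g|^p(x-a)^{-sp}\,dx$, where $a$ is finite and $L=\min\{1,b-a\}$.

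Put $\ell_j=2^{-j}L$, $I_j=[a,a+\ell_j]$ and $e_j=\ell_j^{1/p}\inf_{I_j}g^\sharp$, so that $\sum_je_j^p\le2J$. Write $P_{I_j}g=\sum_{i\le[s]}c_{ij}(x-a)^i$, and note that $[s]\le k+1$. Let $\sigma_i=s-i-1/p$ and $d_{ij}=\ell_j^{-\sigma_i}|c_{ij}|$. By (P3),
\[
\int_{I_j\setminus I_{j+1}}\frac{|g|^p}{(x-a)^{sp}}\,dx\lesssim\int_{I_j\setminus I_{j+1}}(g^\sharp)^p\,dx+\sum_id_{ij}^p\,.
\]
So we have to show that $\sum_jd_{ij}^p\lesssim J$ for each $i$. By (P2), $|c_{i,j+1}-c_{ij}|\lesssim\ell_j^{\sigma_i}e_j$.

Let $i\le k$, so that $\sigma_i>0$. Since $g(x)=o(|x-a|^k)$, (P1) shows that $c_{ij}\to0$ as $j\to\infty$. Hence $d_{ij}\lesssim\sum_{l\ge j}2^{-(l-j)\sigma_i}e_l$, and Young's inequality gives the claim.

If $i=k+1$, then $\sigma_i<0$ and $d_{ij}\lesssim2^{j\sigma_i}d_{i0}+\sum_{l<j}2^{(j-l)\sigma_i}e_l$. It remains to check that $d_{k+1,0}\lesssim J^{1/p}$. For $L=1$ this follows from (P1). If $L<1$, then $I_0=[a,b]$, and the previous paragraph, applied at the endpoint $b$, gives $|P_{I_0}g(b)|\lesssim L^{s-1/p}J^{1/p}$. Now $P_{I_0}g(b)=\sum_ic_{i0}L^i$, and the terms with $i\le k$ obey the same bound. Hence so does the last term, whose modulus is $L^{s-1/p}d_{k+1,0}$.
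\end{proof}

\subsection{The general case}

\begin{theorem}\label{hardy_main}
Let $s\ge1/p$, and let $\Omega\subset\R^n$ be an open set without $(s,p)$-flat pieces. Then
\begin{equation}\label{hardy}
\int_\Omega\frac{|f(x)|^p}{\delta_\Omega(x)^{sp}}\,dx\le C\,\|f\|^p_{F^s_{p\infty}(\Omega)}\,,\qquad f\in C_0^\infty(\Omega)\,,
\end{equation}
where $C$ depends on $n$, $s$, $p$ and $\Omega$.
\end{theorem}

The theorem follows from Propositions \ref{fat_hardy} and \ref{nonflat_fat} below. They are linked by the following condition: there is $c_0>0$ such that
\begin{equation}\label{fat}
\cp_r\Big(\big\{y\in Z_t\cap2B:|P(y)|\ge c_0\sup_B|P|\big\}\Big)\ge c_0
\end{equation}
for every balanced ball $B$ of radius $r\le1$, every $t>0$ and every $P\in\mathcal P$.

\begin{proposition}\label{fat_hardy}
For every $s>0$, condition \eqref{fat} implies \eqref{hardy}.
\end{proposition}

\begin{proof}
In this proof the implied constants may depend on $c_0$. Let $g\in F^s_{p\infty}(\R^n)$ equal $f$ in $\Omega$. Put $h=g-f$ and $\gamma=f^\sharp+h^\sharp\in L^p(\R^n)$. The norm of $\gamma$ will not enter the final estimate.

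\emph{Step 1: discretization.} The set $\{\delta>1\}$ contributes at most $\|g\|_p^p$ to the integral. There are $3^n$ shifted dyadic grids such that every ball lies in a cube of comparable size from one of them. So we can split $\{0<\delta\le1\}$ into disjoint measurable sets $E_Q$, indexed by the cubes of these grids, such that $B(x,2\delta(x))\subset Q$ and $\ell(Q)\lesssim\delta(x)$ for $x\in E_Q$.

Fix one grid, and a finite family $\mathcal F$ of its cubes with $|E_Q|>0$. Put $m_Q=\sup_Q|P_Qg|$. By (P3), it suffices to prove that
\begin{equation}\label{goal}
S:=\sum_{Q\in\mathcal F}|E_Q|\,\ell(Q)^{-sp}m_Q^p\lesssim\|g^\sharp\|_p^p\,.
\end{equation}
Let $\theta_Q=|E_Q|/|Q|$ for $Q\in\mathcal F$, and $\theta_Q=0$ for the other cubes of the grid. Fix $0<\eps\le1/2$; the implied constants will not depend on it. For cubes $R\subset Q$ of the grid and $y\in Q$, define
\[
\eta^Q_R=\prod_{R\subsetneq R'\subset Q}(1-\eps\theta_{R'})\,,\qquad\eta^Q(y)=\prod_{y\in R'\subset Q}(1-\eps\theta_{R'})\,.
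\]
The sets $E_{R'}$ are disjoint, so $\sum_{R'\subset R}\theta_{R'}|R'|\le|R|$. Consequently
\begin{equation}\label{eta}
\fint_R\eta^Q\ge\eta^Q_R\Big(1-\eps\fint_R\sum_{R'\subset R}\theta_{R'}\chi_{R'}\Big)\ge\tfrac12\eta^Q_R\,.
\end{equation}

\emph{Step 2: a local estimate.} Fix $Q\in\mathcal F$ and put
\[
\phi_Q=\chi_Q\,\eta^Qg^\sharp+\eps\sum_{R\in\mathcal F,\ R\subset Q}\eta^Q_R\,\ell(R)^{-s}m_R\,\chi_{E_R}\,.
\]
We claim that
\begin{equation}\label{local}
m_Q^p\lesssim\ell(Q)^{sp-n}\|\phi_Q\|_p^p\,.
\end{equation}
There is a balanced ball $B$ of radius $r\le1$ with $2B\subset Q$ and $r\simeq\ell(Q)$. Let $0<t\le r$ and $y\in Z_t\cap2B$. Let $Q=R_0\supset R_1\supset\cdots$ be the cubes of the grid that contain $y$, and write $p_i=P_{R_i}g(y)$ and $\eta_i=\eta^Q_{R_i}$. For every $N$,
\[
p_0=\eta_Np_N+\sum_{i<N}\big(\eta_{i+1}(p_i-p_{i+1})+\eps\theta_{R_i}\eta_ip_i\big)\,.
\]
By (P2) and \eqref{eta}, the modulus of the $i$th term of the sum is $\lesssim\ell(R_i)^s\fint_{R_i}\phi_Q$. Hence the modulus of the sum is $\lesssim\I_{Cr}\phi_Q(y)$.

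Next, there is $0<\tau\le t$ such that each of $f$ and $h$ vanishes on at least the proportion $\lambda$ of $B(y,\tau)$. If $\delta(y)>0$, take $\tau=\delta(y)$. If $\delta(y)=0$, then $y\notin\Omega$. In this case $f$ vanishes near $y$, while $\Omega$ fills at least the proportion $\lambda$ of arbitrarily small balls centered at $y$. Choose $N$ with $\ell(R_N)\simeq\tau$, and apply (P4) to $f$ and to $h$ on a cube of comparable size containing $R_N\cup B(y,\tau)$. With (P1), this gives $|p_N|\lesssim\I_t\gamma(y)$. We have shown that
\begin{equation}\label{pointwise}
|P_Qg|\lesssim\I_{Cr}\phi_Q+\I_t\gamma\qquad\text{on }Z_t\cap2B\,.
\end{equation}

For every $a>0$ we have $\cp_r(\{\I_t\gamma\ge a\})\to0$ as $t\to0$. To see this, split $\gamma$ into a bounded function, whose potential is $O(t^s)$, and a function of small $L^p$ norm. Now apply \eqref{fat} to $P=P_Qg$, for which $\sup_B|P|\simeq m_Q$, and let $t\to0$. By \eqref{pointwise}, the set where $\I_{Cr}\phi_Q\gtrsim m_Q$ has $\cp_r$-capacity at least $c_0$. This proves \eqref{local}.

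\emph{Step 3: absorption.} Multiply \eqref{local} by $\theta_Q\ell(Q)^{n-sp}$ and sum over $Q\in\mathcal F$. Since the weights $\eta$ are at most $1$, we get
\[
S\lesssim\int(g^\sharp)^p\sum_Q\theta_Q\,\eta^Q\chi_Q+\eps^p\sum_{R\in\mathcal F}|E_R|\,\ell(R)^{-sp}m_R^p\sum_{Q\supset R}\theta_Q\,\eta^Q_R\,.
\]
For any numbers $\theta_i\in[0,1]$, telescoping gives $\sum_i\eps\theta_i\prod_{l<i}(1-\eps\theta_l)\le1$. So both inner sums are at most $2/\eps$, and
\[
S\lesssim\eps^{-1}\|g^\sharp\|_p^p+\eps^{p-1}S\,.
\]
Since $S$ is finite and $p>1$, a small $\eps$ gives \eqref{goal}.
\end{proof}

To verify \eqref{fat} we need three lemmas, which hold for any open set $\Omega$.

\begin{lemma}\label{mollify}
Let $B=B(x,r)$ and $0<\tau\le r$. Then
\[
\|\chi_\Omega-\chi_\Omega*\omega_\tau\|_{L^1(B)}+\tau\|\nabla(\chi_\Omega*\omega_\tau)\|_{L^1(B)}\lesssim|Z_{2\tau}\cap B(x,r+\tau)|\,.
\]
If $B$ is balanced and $r\le1$, then $\cp_r(Z_t\cap2B)\gtrsim\min\{t,1\}$ for all $t>0$.
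\end{lemma}

\begin{proof}
On $B(z,\tau)$, the function $\chi_\Omega$ is constant outside $N(B(z,\tau))$, and this set lies in $Z_{2\tau}$ by \eqref{minority}. Hence, at the point $z$,
\[
|\chi_\Omega-\chi_\Omega*\omega_\tau|+\tau|\nabla(\chi_\Omega*\omega_\tau)|\lesssim\chi_{Z_{2\tau}}(z)+\fint_{B(z,\tau)}\chi_{Z_{2\tau}}\,.
\]
Integration over $B$ gives the first claim. If $B$ is balanced, the Poincar\'e inequality then yields $r^n\lesssim(r/\tau)|Z_{2\tau}\cap2B|$. Take $\tau=\min\{t,r\}/2$ and use \eqref{cap_basic}.
\end{proof}

\begin{lemma}\label{separate}
Let $s>1/p$, and let $B$ be a ball of radius $r$. If both $B\cap\Omega$ and $B\setminus\Omega$ have measure at least $\eps|B|$, then $\cp_r(Z_t\cap B)\gtrsim\eps^2$ for all $t>0$.
\end{lemma}

\begin{proof}
We may assume that $r=1$. The function $\theta(y)=\fint_{B(y,\tau)}\chi_\Omega$ is continuous. If $\tau\le t$ is small, the sets $A_+=B\cap\{\theta>1/2\}$ and $A_-=B\cap\{\theta<1/2\}$ have measure at least $\eps|B|/2$. Averaging over $|z|<2$, we find $z\ne0$ with $|A_+\cap(A_--z)|\gtrsim\eps^2$. So the lines parallel to $z$ that meet both $A_+$ and $A_-$ form a set of $(n-1)$-dimensional measure $\gtrsim\eps^2$.

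Each such line $L$ contains a point $y\in B$ with $\theta(y)=1/2$, and such a point belongs to $Z_t$. If $\I_1\phi\ge1$ on $Z_t\cap B$, then
\[
1\le\I_1\phi(y)\le\int_0^1\rho^s\Big(\frac1{2\rho}\int_L(M\phi)^p\Big)^{1/p}\frac{d\rho}\rho\lesssim\Big(\int_L(M\phi)^p\Big)^{1/p}\,.
\]
Integrating the $p$th power over the lines gives $\eps^2\lesssim\|M\phi\|_p^p\lesssim\|\phi\|_p^p$.
\end{proof}

\begin{lemma}\label{cover}
Let $t,\kappa>0$ be such that $\cp_r(Z_t\cap2B)\ge\kappa$ for every balanced ball $B$ of radius $r\le1$. Let $0<\rho\le1$, $Y\subset Z_\rho$ and $Y^*=\{\dist(\cdot,Y)\le3\rho\}$. Suppose that $\phi\ge0$ and $\I_1\phi\ge1$ on $Z_t\cap Y^*$. Then $Y$ is covered by a set $Y_0$ and by balls $B(y_i,15r_i)$ with $r_i\le\rho$, where
\[
\cp_1(Y_0)\lesssim\|\phi\|_p^p\,,\qquad\sum_ir_i^{n-sp}\lesssim\frac1\kappa\int_{Y^*}\phi^p\,.
\]
\end{lemma}

\begin{proof}
Put $Y_0=\{\I_3\phi\ge3^{-n}/2\}$, and let $y\in Y\setminus Y_0$. Then $y\notin Z_t$, so $r=\delta(y)\in(0,\rho]$ and $B(y,r)$ is balanced. If $z\in B(y,2r)$ and $\tau\ge r$, then $B(z,\tau)\subset B(y,3\tau)$. Hence
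\[
\I_1\phi(z)-\I_r\phi(z)\le3^n\,\I_3\phi(y)<1/2\,.
\]
It follows that $\I_r(\phi\chi_{B(y,3r)})\ge1/2$ on $Z_t\cap B(y,2r)$, and therefore $\kappa\,r^{n-sp}\le2^p\int_{B(y,3r)}\phi^p$. Apply the $5r$-covering theorem to the balls $B(y,3r)\subset Y^*$.
\end{proof}

\begin{proposition}\label{nonflat_fat}
If $s\ge1/p$ and $\Omega$ has no $(s,p)$-flat pieces, then \eqref{fat} holds.
\end{proposition}

\begin{proof}
Assuming that \eqref{fat} fails, we show that $\Omega$ has flat pieces. Let $B_0=B(0,1)$. In Steps 1 and 2 we choose balanced balls $B(x_j,r_j)$ with $r_j\le1$, and consider the sets $\Omega_j=(\Omega-x_j)/r_j$ and $Z^j=\{\delta_{\Omega_j}\le t_j\}$ for suitable $t_j>0$. We also find numbers $\kappa_j>0$, functions $\phi_j\ge0$ and an open set $W$ such that the following hold.
\begin{itemize}
\item[(a)] $\cp_r(Z^j\cap2B)\ge\kappa_j$ whenever the ball $B$ has radius $r\le1$ and is balanced for $\Omega_j$.
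\item[(b)] $\|\phi_j\|_p\to0$. If $A\subset W$ is compact, then $\I_1\phi_j\ge1$ on $Z^j\cap A$ for large $j$.
\item[(c)] The measures $\nu_j=\kappa_j^{-1}\phi_j^p\,dx$ converge weakly to a finite measure $\nu$, and $\chi_{\Omega_j}\to\chi_E$ in $L^1(B_0)$ for some set $E$.
\item[(d)] There are $x_0\in B_0$ and a half-space $H$ with $x_0\in\partial H$ such that, for each fixed $0<\eps<1$, the compact sets
\[
A_\varrho=\{y:|y-x_0|\le2\varrho,\ \dist(y,\partial H)\ge\eps\varrho/2\}
\]
lie in $W$ for small $\varrho$, and, as $\varrho\to0$,
\[
\nu(A_\varrho)=o(\varrho^{n-sp})\,,\qquad|(E\mathbin{\triangle}H)\cap B(x_0,2\varrho)|=o(\varrho^n)\,.
\]
\end{itemize}
We pass to subsequences without comment.

\emph{Step 1: the case $s>1/p$.} By Lemma \ref{separate}, (a) holds with $\kappa_j$ equal to a fixed positive constant. Since \eqref{fat} fails for $c_0=1/j$, we can choose the balls, the numbers $t_j$, polynomials $P_j\in\mathcal P$ with $\sup_{B_0}|P_j|=1$, and functions $\phi_j$ such that $\|\phi_j\|_p^p<1/j$ and $\I_1\phi_j\ge1$ on $Z^j\cap B_0\cap\{|P_j|\ge1/j\}$. We may assume that $P_j\to P\ne0$. Then (b) holds with $W=B_0\cap\{P\ne0\}$, and $\nu=0$.

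Let $\theta$ be a weak$^*$ limit of $\chi_{\Omega_j}$. If the closure of a ball $B$ lies in $W$, then the capacity of $Z^j\cap B$ tends to zero. By Lemma \ref{separate}, either $\theta=0$ or $\theta=1$ almost everywhere in $B$. So $\theta=\chi_E$ in $B_0$, where $E$ is a union of components of $W$, and the convergence is strong in $L^1(B_0)$. Since $B_0$ is balanced for every $\Omega_j$, we have $0<|E|<|B_0|$.

Let $P_0$ be the square-free part of $P$. The algebraic set $\Gamma=\{P_0=0,\ \nabla P_0=0\}$ has dimension at most $n-2$, so $B_0\setminus\Gamma$ is connected. Near any zero of $P$ outside $\Gamma$, the zero set is a smooth hypersurface, and $\chi_E$ is constant on each side of it. The two constants must differ at some such point $x_0\in B_0$, for otherwise $\chi_E$ would be constant almost everywhere in $B_0$. Then (d) holds, with $\partial H$ the tangent plane at $x_0$.

\emph{Step 2: the case $s=1/p$.} Now $\mathcal P$ consists of the constants. Let $\kappa(t)$ be the infimum of $\cp_r(Z_t\cap2B)$ over all balanced balls $B$ of radius $r\le1$. By Lemma \ref{mollify}, $\kappa(t)>0$ for $t>0$, and the failure of \eqref{fat} means that $\inf_t\kappa(t)=0$.

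Choose $t_j'$ with $\kappa_j=\kappa(t_j')\to0$, choose a ball $B(x_j,r_j)$ that attains the infimum $\kappa_j$ up to a factor smaller than $2$, and put $t_j=t_j'/r_j$. Then (a) holds. Moreover, there are $\phi_j$ with $\|\phi_j\|_p^p\le2\kappa_j$ and $\I_1\phi_j\ge1$ on $Z^j\cap2B_0$. So (b) holds with $W=2B_0$. The measures $\nu_j$ have mass at most $2$, and we may assume that they converge weakly to some $\nu$.

Let $0<\tau\le1/8$. We apply Lemma \ref{cover} to $\Omega_j$, with $\rho=2\tau$ and $Y_j=\{\delta_{\Omega_j}\le2\tau\}\cap B(0,1+\tau)$. Since $sp=1$, we obtain
\[
|Y_j|\lesssim\|\phi_j\|_p^p+\tau\sum_ir_i^{n-1}\lesssim\kappa_j+\tau\,.
\]
By Lemma \ref{mollify},
\[
\limsup_{j\to\infty}\Big(\|\chi_{\Omega_j}-\chi_{\Omega_j}*\omega_\tau\|_{L^1(B_0)}+\tau\|\nabla(\chi_{\Omega_j}*\omega_\tau)\|_{L^1(B_0)}\Big)\lesssim\tau\,.
\]
For fixed $\tau$ the mollified functions are precompact in $L^1(B_0)$. Hence the sequence $\chi_{\Omega_j}$ is precompact as well, and we may assume that it converges to some $\chi_E$. By a diagonal choice of $\tau$ and $j$, the function $\chi_E$ is also a limit of smooth functions whose gradients are bounded in $L^1(B_0)$. So $E$ has finite perimeter in $B_0$.

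Let $\sigma$ be the restriction of $\mathcal H^{n-1}$ to the reduced boundary of $E$ in $B_0$. Since $0<|E|<|B_0|$, we have $\sigma\ne0$. By De Giorgi's theorem \cite[Chapter 15]{Ma}, at every point $x_0$ of the reduced boundary the blow-ups of $E$ converge in $L^1_{\rm loc}$ to a half-space $H$, and the blow-ups of $\sigma$ converge weakly to $\mathcal H^{n-1}|_{\partial H}$. In particular, $\sigma(A_\varrho)=o(\varrho^{n-1})$. By the differentiation theorem for Radon measures, for $\sigma$-almost every $x_0$ there is a number $a$ such that $|\nu-a\sigma|(B(x_0,3\varrho))=o(\varrho^{n-1})$. Any such point satisfies (d).

\emph{Step 3: conclusion.} Fix $0<\eps<1$, and put $\rho=\eps\varrho/6$. Let $\varrho$ be so small that $A_\varrho\subset W$, $B(x_0,2\varrho)\subset B_0$ and
\[
|(E\mathbin{\triangle}H)\cap B(x_0,2\varrho)|<\tfrac12|B(0,\rho)|\,.
\]
For large $j$, the same inequality holds with $\Omega_j$ in place of $E$. Consider the set
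\[
Y_j=\{y\in B(x_0,\varrho)\cap(\Omega_j\mathbin{\triangle}H):\dist(y,\partial H)\ge\eps\varrho\}\,.
\]
If $y\in Y_j$, then $B(y,\rho)$ lies on one side of $\partial H$, and $\chi_{\Omega_j}$ differs from $\chi_{\Omega_j}(y)$ on more than half of this ball. So $\delta_{\Omega_j}\le\rho$ on $Y_j$. Also $Y_j^*\subset A_\varrho$. By Lemma \ref{cover} and \eqref{cap_basic},
\[
\cp_\varrho(Y_j)\le C_\varrho\|\phi_j\|_p^p+C\varrho^{sp-n}\nu_j(A_\varrho)\,,
\]
where $C$ does not depend on $\varrho$. Since $A_\varrho$ is compact, $\limsup_j\nu_j(A_\varrho)\le\nu(A_\varrho)$. By (b) and (d), the right-hand side is less than $\eps$ if we choose first $\varrho$ small and then $j$ large. Scaling back, we obtain a ball of radius $\varrho r_j\le1$ and a half-space as in Definition \ref{flat}.
\end{proof}

\section{Extension problems}\label{sec_ext}

\subsection{Multiplication by characteristic functions}
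We first show that the Hardy integral with the essential distance is exactly the cost of multiplying by a characteristic function.

\begin{proposition}\label{equiv}
Let $E\subset\R^n$ be measurable and $g\in F=F^s_{pq}(\R^n)$. Then
\[
\bigg(\int_E\frac{|g|^p}{\delta_E^{sp}}\,dx\bigg)^{1/p}\lesssim\|g\chi_E\|_F\lesssim\|g\|_F+\bigg(\int_E\frac{|g|^p}{\delta_E^{sp}}\,dx\bigg)^{1/p}\,,
\]
with constants independent of $E$. In particular, for an open set $\Omega$, inequality \eqref{Z} is equivalent to
\begin{equation}\label{hardy_q}
\int_\Omega\frac{|f|^p}{\delta_\Omega^{sp}}\,dx\le C\,\|f\|^p_{F^s_{pq}(\Omega)}\,,\qquad f\in C_0^\infty(\Omega)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $f=g\chi_E$. If $x\in E$ and $0<\delta_E(x)<\infty$, then $f$ vanishes on the proportion $\lambda$ of $B(x,\delta_E(x))$. By (P1), (P3) and (P4), we get $|f|\lesssim\delta_E^sf^\sharp$ almost everywhere in $E\cap\{\delta_E<\infty\}$. This proves the first inequality.

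For the second one, we claim that every ball $B$ of radius $r$ satisfies
\begin{equation}\label{osc}
\E(f,B)\lesssim\E(g,3B)+\frac1{|B|}\int_G|g|\,,\qquad G=3B\cap E\cap\{\delta_E\le4r\}\,.
\end{equation}
If $N(B)=B\cap E$, then $\E(f,B)\le\fint_B|f|$, and \eqref{osc} follows from \eqref{minority}.

Suppose that $N(B)=B\setminus E$. For almost every $y\in B\setminus E$ we have $0<\delta_E(y)\le2r$. The ball $B_y=B(y,\delta_E(y))\subset3B$ then satisfies $|B_y\cap E|=\lambda|B_y|$, so $B_y\cap E\subset G$ by \eqref{minority}. Select disjoint balls $B_i$ among them such that the balls $5B_i$ cover almost all of $B\setminus E$. For $P\in\mathcal P$, inequality \eqref{remez} gives
\[
\int_{B\setminus E}|P|\le\sum_i\int_{5B_i}|P|\lesssim\sum_i\int_{B_i\cap E}|P|\le\int_{3B}|g-P|+\int_G|g|\,.
\]
Since $\int_B|f-P|\le\int_B|g-P|+\int_{B\setminus E}|P|$, this proves \eqref{osc}.

Insert \eqref{osc} in \eqref{norm}. The terms $\E(g,3B)$ contribute $\lesssim\|g\|_F$. For the other terms, put $u=|g|\,\delta_E^{-s}\chi_E$ and $D_i=\{2^{1-i}<\delta_E\le2^{2-i}\}$. As $\ell^1\subset\ell^q$, it suffices to estimate the $L^p$ norm of
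\[
\Phi(x)=\sum_{l\ge0}2^{-ls}\sum_{j\ge0}\fint_{B(x,3\cdot2^{-j})}u\,\chi_{D_{j+l}}\,.
\]
The sets $D_i$ are disjoint, so Fubini's theorem gives $\int\Phi\psi\lesssim\int u\,M\psi$ for every $\psi\ge0$. By duality, $\|\Phi\|_p\lesssim\|u\|_p$.
\end{proof}

Let $\alpha(E)$ be the supremum of the numbers $\alpha\ge0$ for which there is $C_\alpha$ such that
\begin{equation}\label{morrey}
\int_{E\cap B(x,r)}\delta_E^{-\alpha}\,dy\le C_\alpha r^{n-\alpha}\,,\qquad x\in\R^n,\ 0<r\le1\,.
\end{equation}
This is a measure-theoretic version of the Aikawa codimension of $\partial E$ used in \cite{IV2}.

\begin{corollary}\label{mult}
Let $E\subset\R^n$ be measurable. Then $\chi_E$ is a pointwise multiplier in $F^s_{pq}(\R^n)$ if and only if there is a constant $C$ such that
\begin{equation}\label{mazya}
\int_{A\cap E}\delta_E^{-sp}\,dx\le C\,C_{s,p}(A)\qquad\text{for all compact }A\subset\R^n\,.
\end{equation}
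This condition holds if $sp<\alpha(E)$, and it fails if $sp>\alpha(E)$.
\end{corollary}

\begin{proof}
Put $v=\delta_E^{-s}\chi_E$. By Proposition \ref{equiv}, $\chi_E$ is a multiplier if and only if $\|gv\|_p\le C\|g\|_F$ for all $g\in F$. Testing with the functions of Lemma \ref{cutoff} gives \eqref{mazya}. Conversely, \eqref{mazya} implies that $\|v\,\I_1\phi\|_p\le C\|\phi\|_p$, by \cite[Theorem 7.2.1]{AH}. This suffices, since (P1)--(P3) give $|g|\lesssim\I_1(|g|+g^\sharp)$ almost everywhere.

Taking balls in \eqref{mazya} and using \eqref{cap_basic}, we get \eqref{morrey} with $\alpha=sp$. Finally, suppose that \eqref{morrey} holds with some $\alpha>sp$, and put $a=\alpha/s>p$. This is a condition of Fefferman--Phong type, and the usual argument applies. For $\psi\ge0$ and $R\in\D$, H\"older's inequality gives $\ell(R)^s\fint_Rv\psi\le C\inf_R(M\psi^{a'})^{1/a'}$. By \eqref{sparse}, and since $a'<p'$,
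\[
\int v\psi\,\I_1\phi\le C\int M\phi\,(M\psi^{a'})^{1/a'}\le C\|\phi\|_p\|\psi\|_{p'}\,.\qedhere
\]
\end{proof}

\subsection{Extension by zero}
Away from the critical exponents there is a general inequality, which involves no open set at all.

\begin{theorem}\label{disjoint}
Let $s>1/p$ and $s-1/p\notin\N$. If $f,h\in F^s_{pq}(\R^n)$ and $fh=0$ almost everywhere, then
\[
\|f\|_{F^s_{pq}(\R^n)}\le C(n,s,p,q)\,\|f+h\|_{F^s_{pq}(\R^n)}\,.
\]
\end{theorem}

\begin{proof}
By (F1), we may assume that $n=1$. Let $k=[s-1/p]$, so that $f,h\in C^k(\R)$, and put $U=\R\setminus\supp h$. The function $h$ vanishes on $U$, and $f$ vanishes on the open set $\{h\ne0\}$, whose closure is $\R\setminus U$. By continuity, $g=f+h$ vanishes on $\partial U$ together with its derivatives up to order $k$. Moreover, $f=g\chi_U$ and $\delta_U\ge\dist(\cdot,\partial U)$. Apply Proposition \ref{equiv} and Lemma \ref{line}.
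\end{proof}

For $0<s<1$ and a compact set $A\subset\Omega$, define
\[
\CP_q(A,\Omega)=\inf\big\{\|f\|^p_{F^s_{pq}(\Omega)}:f\in C_0^\infty(\Omega),\ f\ge1\text{ on }A\big\}\,.
\]
For $q=p$ this is a capacity of the fractional Sobolev space $W^{s,p}=F^s_{pp}$. We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be any open set, and let $1<p<\infty$, $1\le q\le\infty$ and $s>0$.
\begin{itemize}
\item[(i)] If $s>1/p$ and $s-1/p\notin\N$, then \eqref{Z} holds with a constant depending only on $n$, $s$, $p$ and $q$.
\item[(ii)] If $s-1/p\in\N_0$, then \eqref{Z} holds if and only if $\Omega$ has no $(s,p)$-flat pieces.
\item[(iii)] If $s<1/p$, then \eqref{Z} holds if and only if there is a constant $C$ such that
\begin{equation}\label{testing}
\int_A\delta_\Omega^{-sp}\,dx\le C\CP_p(A,\Omega)\qquad\text{for all compact }A\subset\Omega\,.
\end{equation}
\end{itemize}
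In particular, the validity of \eqref{Z} does not depend on $q$.
\end{theorem}

\begin{proof}[Proof of (i)]
If $g\in F$ equals $f$ in $\Omega$, apply Theorem \ref{disjoint} with $h=g-f$.
\end{proof}

\begin{proof}[Proof of (ii)]
If there are no flat pieces, then \eqref{Z} follows from Theorem \ref{hardy_main} and Proposition \ref{equiv}.

Conversely, let $s=k+1/p$, and suppose that $\Omega$ has flat pieces and satisfies \eqref{Z}. Take balls and half-spaces as in Definition \ref{flat} with $\eps=1/j$, and map them by similarities onto $B(0,1)$ and $\R^n_+=\{x_n>0\}$. Let $\Omega_j$ be the image of $\Omega$.

Fix $\varphi\in C_0^\infty(B(0,1)\setminus\{x_n=0\})$, and put $\varphi_\pm=\varphi\chi_{\{\pm x_n>0\}}$. The capacities of the sets $\supp\varphi_+\setminus\Omega_j$ and $\supp\varphi_-\cap\Omega_j$ tend to zero, and the first set is compact. Lemma \ref{cutoff} provides functions $w_j^\pm\to0$ in $F$ that equal $1$ near these sets, with $w_j^+$ smooth. Then $f_j=\varphi_+(1-w_j^+)$ belongs to $C_0^\infty(\Omega_j)$, and $h_j=\varphi_-(1-w_j^-)$ vanishes in $\Omega_j$. By \eqref{Z} and (F2), we have $\|f_j\|_F\le C\|f_j+h_j\|_F$ with $C$ independent of $j$ and $\varphi$. In the limit, $\|\varphi_+\|_F\le C\|\varphi\|_F$. Since $\delta_{\R^n_+}(x)\lesssim x_n$ in $\R^n_+$, Proposition \ref{equiv} gives
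\begin{equation}\label{false}
\int_{\R^n_+}|\varphi|^px_n^{-sp}\,dx\le C\|\varphi\|_F^p\,.
\end{equation}

To contradict \eqref{false}, take $\zeta\in C_0^\infty(B(0,1))$ and $\xi\in C_0^\infty(-1,1)$, both equal to $1$ near the origin. Put
\[
u_N(x)=\frac1N\sum_{i=1}^N\zeta(x)\,x_n^k\,\xi(2^ix_n)\,.
\]
We split the $i$th term by a partition of unity at scale $2^{-i}$. Then (F3) gives
\[
\|u_N\|_F\lesssim\frac1N\Big\|\sum_{i=1}^N2^{i/p}\chi_{\{|x_n|<C2^{-i},\ |x|<C\}}\Big\|_p\lesssim N^{1/p-1}\,.
\]
So the functions $\varphi=\zeta x_n^k-u_N$ are bounded in $F$. They vanish near $\{x_n=0\}$, and they converge pointwise to $\zeta x_n^k$. By \eqref{false} and Fatou's lemma, $\int_{\R^n_+}|\zeta|^px_n^{-1}\,dx<\infty$, which is false.
\end{proof}

\begin{proof}[Proof of (iii)]
We first show that the capacities $\CP_q(A,\Omega)$ are comparable for all $q$. By the embeddings $F^s_{p1}\subset F^s_{pq}\subset F^s_{p\infty}$, it suffices to prove that $\CP_1\lesssim\CP_\infty$. Since $s<1$, it is clear from \eqref{norm} that Lipschitz functions vanishing at zero act boundedly on $F^s_{pq}$ by composition.

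Let $f\in C_0^\infty(\Omega)$ with $f\ge1$ on $A$, and let $g\in F^s_{p\infty}(\R^n)$ equal $f$ in $\Omega$. Apply Lemma \ref{approx} to $\min\{1,2g_+\}$, and let $w$ be the resulting function. Put $u=\min\{1,2(w-1/4)_+\}$. Then $\|u\|_{F^s_{p1}}\lesssim\|g\|_{F^s_{p\infty}}$. Almost everywhere, $u=1$ near $A$ and $u=0$ in $\Omega\setminus\supp f$. Thus $u\chi_\Omega=u\zeta$ for some $\zeta\in C_0^\infty(\Omega)$. The mollifications of $u\zeta$ are eventually admissible for $\CP_1(A,\Omega)$, and they converge to $u|_\Omega$ in $F^s_{p1}(\Omega)$. This proves the comparability.

By Proposition \ref{equiv}, inequality \eqref{Z} now implies \eqref{testing}. For the converse, assume \eqref{testing}. We prove \eqref{hardy_q} with $q=\infty$, which implies it for all $q$. Let $f\in C_0^\infty(\Omega)$, and let $g\in F^s_{p\infty}(\R^n)$ equal $f$ in $\Omega$. Fix a smooth function $0\le T\le1$ with $T=0$ on $[-1,1]$ and $T=1$ outside $(-2,2)$. For $k\in\Z$ put
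\[
g_k=2^kT(2^{-k}g)\,,\qquad\mu_k=2^k|g|^{-1}\chi_{\{|g|>2^k\}}\,.
\]
Then $\sum_k\mu_k^p\lesssim1$ and $|g_k|\le\mu_k|g|$. Moreover,
\[
|g_k(y)-g_k(z)|\lesssim\big(\mu_k(y)+\mu_k(z)\big)|g(y)-g(z)|\,.
\]
To check this, let $|g(z)|\le|g(y)|$. If $|g(y)|\le2^{k+2}$, use that $T$ is Lipschitz. Otherwise, either $g_k(y)=g_k(z)$ or $|g(y)-g(z)|\ge|g(y)|/2$.

By (P1) and (P3), $\fint_Q|g(y)-g(z)|\,dz\lesssim\ell(Q)^sg^\sharp(y)$ for almost every $y\in Q$. Averaging the last display over $y,z\in Q$, we find that $g_k^\sharp\lesssim M(\mu_kg^\sharp)$. Hence $\sum_k\|g_k\|^p_{F^s_{p\infty}}\lesssim\|g\|^p_{F^s_{p\infty}}$. The restriction of $2^{-k}g_k$ to $\Omega$ is admissible for the capacity of the compact set $A_k=\{|f|\ge2^{k+1}\}$. Therefore
\[
\int_\Omega\frac{|f|^p}{\delta_\Omega^{sp}}\,dx\lesssim\sum_k2^{kp}\int_{A_k}\delta_\Omega^{-sp}\,dx\le C\sum_k\|g_k\|^p_{F^s_{p\infty}}\le C\|g\|^p_{F^s_{p\infty}}\,.\qedhere
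\]
\end{proof}

\begin{remark}
The capacity $\cp_1$ increases with $s$. So, for given $\Omega$ and $p$, the exponents $s\ge1/p$ at which \eqref{Z} fails form an initial segment of the sequence $1/p,\,1+1/p,\,2+1/p,\dots$. The segment is the whole sequence for a bounded Lipschitz domain, and it is empty for the von Koch snowflake.

Intermediate cases occur too. Let $0\le d<n-1$, and remove from each Whitney cube of $\R^n_+$ a rescaled copy of a fixed compact $d$-regular set. If $sp\le n-d$, the removed set has zero capacity, and there are flat pieces. If $sp>n-d$, there are none. Indeed, by \eqref{cap_basic}, a half-space $H$ as in Definition \ref{flat} with small $\eps$ nearly coincides with $\R^n_+$ in $B(x,r)$. Then $H\cap B(x,r)$ contains a Whitney cube of size comparable to $r$, away from $\partial H$, and the set removed from that cube has capacity bounded below. So \eqref{Z} fails at $s=k+1/p$ exactly when $kp+1\le n-d$.
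\end{remark}

\begin{remark}
If $C_{s,p}(\partial\Omega)=0$, then \eqref{Z} is equivalent to the explicit condition \eqref{mazya} for $E=\Omega$. Indeed, by Lemma \ref{cutoff}, every function in $C_0^\infty(\R^n)$ is then a limit in $F$ of test functions vanishing near $\partial\Omega$. Thus \eqref{hardy_q} and Fatou's lemma give \eqref{mazya}. The converse follows from Corollary \ref{mult}.

For example, take a sequence of well separated unit cubes. In the $j$th cube, place balls of radius $2^{-j-2}$ centered at the points of $2^{-j}\Z^n$, and let $\Omega$ be the union of all these balls. Then $\alpha(\Omega)=0$, and $C_{s,p}(\partial\Omega)=0$ for $sp\le1$. Hence \eqref{Z} fails for every $0<s\le1/p$, and the threshold $1/p$ in Theorem \ref{main}(i) cannot be lowered.
\end{remark}

\subsection{The questions of Hewett and Moiola}\label{sec_HM}
For $s\in\R$, let $\widetilde H^s(\Omega)$ and $H^s_0(\Omega)$ be the closures of $C_0^\infty(\Omega)$ in $H^s(\R^n)$ and in $H^s(\Omega)$, respectively. Consider the restriction map
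\[
\rho_s:\widetilde H^s(\Omega)\to H_0^s(\Omega)\,.
\]
For a bounded Lipschitz domain, $\rho_s$ is an isomorphism whenever $s>-1/2$ and $s\notin\{1/2,3/2,\dots\}$. The two questions at the end of the first part of \cite[\S2]{HM} ask which open sets have this property, and for which $s$ the map $\rho_s$ is an isomorphism when $\Omega$ is given.

The map $\rho_0$ is always an isomorphism. For $s>0$, the map $\rho_s$ is an isomorphism if and only if \eqref{Z} holds with $p=q=2$, so Theorem \ref{main} applies. The next theorem completes the answers. Recall that $Z_0=\{\delta_\Omega=0\}$.

\begin{theorem}\label{HM_thm}
Let $\Omega\subset\R^n$ be a non-empty open set.
\begin{itemize}
\item[(a)] Let $t>0$. Then $\rho_{-t}$ is an isomorphism if and only if $C_{t,2}(Z_0)=0$ and \eqref{mazya} holds with $E=\Omega$, $s=t$ and $p=2$.
\item[(b)] The map $\rho_s$ is an isomorphism for all $s>-1/2$ with $s\notin\{1/2,3/2,\dots\}$ if and only if $\alpha(\Omega)\ge1$ and $Z_0$ has Hausdorff dimension at most $n-1$.
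\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $H_0^{-t}(\Omega)=H^{-t}(\Omega)$, because $L^2(\Omega)$ is dense in this space. By duality \cite[Lemma 2.7]{HM}, $\rho_{-t}$ is bijective if and only if restriction is a bijection from $\widetilde H^t(\Omega)$ onto $H^t(\Omega)$. This means that $g\chi_\Omega\in\widetilde H^t(\Omega)$ for all $g\in H^t(\R^n)$. In that case $\chi_\Omega$ is a multiplier in $H^t(\R^n)$, by the closed graph theorem. In view of Corollary \ref{mult}, we may therefore assume that $\chi_\Omega$ is a multiplier, and we have to decide when $u=g\chi_\Omega$ always belongs to $\widetilde H^t(\Omega)$.

By the spectral synthesis theorem \cite[Theorem 10.1.1]{AH}, $u\in\widetilde H^t(\Omega)$ if and only if, for all $|\beta|<t$, the derivative $\partial^\beta u$ vanishes $(t-|\beta|,2)$-quasieverywhere outside $\Omega$. Here the values are taken at Lebesgue points, and quasievery point is one \cite[Theorem 6.2.1]{AH}.

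Now $\partial^\beta u=0$ almost everywhere in $\R^n\setminus\Omega$, and this set has positive lower density at each of its points outside $Z_0$. So the Lebesgue values of $\partial^\beta u$ vanish at those points, and the condition $C_{t,2}(Z_0)=0$ is sufficient. Conversely, if $g=1$ in a ball, then $u=\chi_\Omega$ there, and no point of $Z_0$ in this ball is a Lebesgue point of $u$ with value zero. So the condition is also necessary.

(b) The exponents $s>1/2$ impose no condition, by Theorem \ref{main}(i). If $\rho_{-t}$ is an isomorphism for some $t>0$, then $\chi_\Omega$ is a multiplier in $H^t(\R^n)$, and so $\rho_t$ is an isomorphism too. Hence the property in (b) is equivalent to the two conditions in (a) for all $0<t<1/2$. By Corollary \ref{mult}, condition \eqref{mazya} holds for all these $t$ if and only if $\alpha(\Omega)\ge1$. By the comparison between capacities and Hausdorff measures \cite[\S5.1]{AH}, we have $C_{t,2}(Z_0)=0$ for all these $t$ if and only if $Z_0$ has dimension at most $n-1$.
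\end{proof}

\end{document}
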